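\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{claim}{Claim}

\newcommand{\rk}{\operatorname{rank}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Poisson structures without small leaves on closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every closed orientable manifold of dimension at least two carries a Poisson structure without zeros. On a closed stably almost complex manifold of dimension $m$, for instance a sphere, we construct a Poisson structure all of whose symplectic leaves have dimension at least $2\lfloor(m+1)/4\rfloor$. For even $m$ this structure is symplectic outside a smooth hypersurface. The constructions involve iterated open books of contact manifolds and Thurston's theorem on foliations by surfaces.
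\end{abstract}
\maketitle

\section{Introduction}

When a Poisson manifold is regarded as a first approximation to an associative algebra, its symplectic leaves stand for the irreducible representations, and the zeros of the Poisson tensor for the characters. On a surface, the zeros govern most of the theory. A generic Poisson structure on a closed oriented surface vanishes linearly along finitely many curves. Its isomorphism class \cite{Radko}, its Morita equivalence class \cite{BW} and, by the work of Radko and Shlyakhtenko \cite{RS}, its Picard group are described in terms of these curves and of the open leaves between them.

In higher dimensions a more basic question comes first: how much degeneracy does the topology of a closed manifold force on its Poisson structures? The direct generalizations of the structures in \cite{RS} are the log symplectic ones. They are subject to cohomological obstructions \cite{MO,Cav}, and do not exist on spheres of dimension greater than two. Structures of constant rank satisfy an $h$-principle in rank two \cite{Thurston} and on open manifolds \cite{FF}, but a sphere $S^{2n}$ with $n\geq2$ has none except zero. At the other extreme, Cavalcanti and M\u{a}rcu\c{t} \cite{CM} showed that every even-dimensional manifold has a Poisson structure which is symplectic on a dense set. Their structures vanish on a subset of codimension one.

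This paper shows that on an orientable manifold zeros are never forced, and that under a mild assumption on the tangent bundle no small leaves are forced at all. There are two main results.

\begin{itemize}
\item Let $M$ be a closed stably almost complex manifold of dimension $m$. Then $M$ has a Poisson structure $\pi$ such that
\begin{equation}\label{eq:main}
\rk\pi_x\ \geq\ 2\Big\lfloor\frac{m+1}{4}\Big\rfloor\qquad\text{for all }x\in M.
\end{equation}
If $m$ is even, $\pi$ is nondegenerate outside a smooth hypersurface. If $m$ is odd, $\pi$ has corank one on an open dense set (Theorem \ref{thm:A}).
\item Every closed orientable manifold of dimension $m\geq2$ has a nowhere vanishing Poisson structure (Theorem \ref{thm:B}).
\end{itemize}

Thus there is no Poincar\'e--Hopf theorem for Poisson structures on orientable manifolds. The simplest instance of (\ref{eq:main}) is a Poisson structure on $S^4$ whose leaves are the two open hemispheres and the leaves of the Reeb foliation of the equator. We do not determine the best possible bound in (\ref{eq:main}), and we do not settle the existence problem for structures of constant rank; see Remark \ref{rem:open}.

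Here is the plan of the proofs. By a theorem of Breen \cite{Breen}, a closed stably almost complex manifold of even dimension is a union of two Liouville domains with the same contact boundary. One therefore has to make a symplectic structure degenerate along a contact boundary while losing as little rank as possible. Two difficulties arise.

\begin{enumerate}
\item In a symplectization all directions expand together. The degeneration along the Liouville flow, used in \cite{CM}, therefore makes the whole tensor vanish on the boundary.
\item If the directions are made to degenerate two at a time, along different boundary faces, then these faces meet in corners, where the losses add up.
\end{enumerate}

Giroux's open books \cite{Giroux} remove the first difficulty. They fiber the end of a symplectization over a surface, and the base can degenerate while the fiber stays symplectic. The fiber again has a contact boundary, so the step can be repeated. For the second difficulty, observe that the angle of a base which has degenerated is transverse to the leaves and acts by Poisson automorphisms. The next base can spiral around this angle, as in a Reeb component, and then no rank is lost. Hence rank is lost only at every second step, which gives (\ref{eq:main}).

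Without a stable complex structure we start instead from a field of $2$-planes with singularities. These are points, together with at most one circle. We show that they can be enclosed in regions where a Poisson structure has \emph{larger} rank, and Thurston's theorem supplies a foliation by surfaces on the rest of the manifold.

Several of the devices are borrowed. Spinning the pages of an open book is classical, and was used by Mitsumatsu \cite{Mitsumatsu} to construct a symplectic foliation of $S^5$. Restoring the rank of a Poisson structure with a Poisson vector field and an extra circle appears in Osorno Torres's work on log symplectic manifolds \cite{OT}. Flat reparametrizations of a collar are used in \cite{CM}, where they are attributed to Waldmann and Weinstein. Symplectic collars with corners appear in \cite{LVW}, and iterated open books in \cite{Acu}.

\section{Preliminaries on Poisson structures with boundary}

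\subsection{Conventions.}

Everything is of class $C^\infty$. The rank of a Poisson structure at a point is the dimension of the symplectic leaf through that point. Signs are chosen so that the inverse of $dx\wedge dy$ is $\partial_x\wedge\partial_y$. A manifold $M$ is \emph{stably almost complex} if $TM\oplus\R^k$ has a complex structure for some $k$. This holds for spheres and for closed orientable manifolds of dimension at most four. Contact structures are cooriented.

Two facts about a Poisson structure $\pi$ will be used repeatedly. If $c$ is a Casimir function, then $c\pi$ is Poisson. If $X$ and $Y$ are commuting vector fields preserving $\pi$, then $\pi+X\wedge Y$ is Poisson.

\subsection{Cylindrical fields.}

A tensor field is \emph{flat} along a set if it vanishes there to infinite order.

\begin{defn}
Let $B$ be a closed manifold. A multivector field on $[0,\delta)\times B$ is \emph{tangent to the boundary} if its values along $\{0\}\times B$ lie in $\bigwedge TB$. It is \emph{cylindrical} if it is the sum of a multivector field on $B$ and a field which is flat along $\{0\}\times B$.
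\end{defn}

A cylindrical field and its mirror image form a smooth field on $(-\delta,\delta)\times B$.

\begin{lem}\label{lem:flatten}
There is a homeomorphism of $[0,\delta)\times B$ with the following properties. It is the identity on the boundary and outside $[0,\delta/2)\times B$, and it is a diffeomorphism of the interior. The pull-back of any multivector field tangent to the boundary extends to a cylindrical field with the same boundary values.
\end{lem}

\begin{proof}
Take $(t,b)\mapsto(\mu(t),b)$, where $\mu'>0$ for $t>0$, $\mu(t)=t$ for $t\geq\delta/2$, and $\mu(t)=\exp(-e^{1/t})$ near $0$. A field tangent to the boundary has the form $A_t+t\,\partial_t\wedge C_t$, where $A_t$ and $C_t$ are smooth families of fields on $B$. Near $t=0$ its pull-back is
\[
A_{\mu(t)}+t^2e^{-1/t}\,\partial_t\wedge C_{\mu(t)},
\]
which differs from $A_0$ by a flat field.
\end{proof}

\subsection{Corners.}

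The map $(x,y)\mapsto w=(x+iy)^2$ is a homeomorphism of the quadrant $[0,\infty)^2$ onto the closed upper half-plane, and a diffeomorphism away from the origin. To \emph{straighten} a corner $[0,\delta)^2\times C$, with $C$ closed, means to use $w$ as a coordinate there.

\begin{lem}\label{lem:corner}
Suppose that a multivector field on $[0,\delta)^2\times C$ is tangent to both boundary faces, and is the sum of a field on $C$ and a field flat along $\{(0,0)\}\times C$. After the corner is straightened, it is smooth and tangent to the boundary.
\end{lem}

\begin{proof}
Only the flat summand needs attention. Each of its derivatives in the old coordinates is $O(|w|^N)$ for every $N$. Each derivative of $\sqrt w$ is bounded by a negative power of $|w|$. Hence in the new coordinates all derivatives of this summand tend to zero as $w\to0$, and it extends smoothly by zero. Tangency to the boundary follows by continuity.
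\end{proof}

The operations in Lemmas \ref{lem:flatten} and \ref{lem:corner} are diffeomorphisms on a dense set, so they preserve the vanishing of Schouten brackets. They also preserve the rank of a bivector field at every point, including boundary and corner points.

\section{Open books of contact manifolds}

\subsection{Decompositions of stably almost complex manifolds.}

\begin{thm}\label{thm:decomp}
Let $M$ be a closed stably almost complex manifold of positive dimension.
\begin{enumerate}
\item If $\dim M$ is odd, then $M$ has a contact structure.
\item If $\dim M$ is even, then $M$ is diffeomorphic to the union of two Liouville domains $W_+$ and $W_-$, glued by a contactomorphism of their boundaries.
\end{enumerate}
\end{thm}

In odd dimensions a stable complex structure is induced by an almost contact structure \cite{BCS}, so the first part is the theorem of Borman, Eliashberg and Murphy \cite{BEM}. The second part is Breen's existence theorem for folded Weinstein structures \cite{Breen}, which rests on the convex hypersurface theory of Honda and Huang.

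\subsection{Giroux's theorem.}\label{sub:giroux}

Let $(F,\lambda)$ be a Liouville domain with connected boundary $B'$. Fix a collar $[-3,0]\times B'$ on which $\lambda=e^s\alpha'$. Let $\phi$ be a diffeomorphism of $F$, equal to the identity on the collar, with $\phi^*\lambda=\lambda-dh$. We may take $h>0$, and then $h$ is a constant $T>0$ on the collar. The contact form $\lambda+d\vartheta$ descends to
\[
Y=(F\times\R)\big/\,(x,\vartheta)\sim(\phi(x),\vartheta+h(x)).
\]
The \emph{contact open book} with page $F$ and monodromy $\phi$ is obtained by gluing $B'\times D^2$ to $Y$ and extending the contact form as $h_1(r)\alpha'+h_2(r)d\vartheta$. Here $h_1>0$, $h_1h_2'-h_1'h_2>0$ for $r>0$, and near $r=0$ the function $h_1$ is constant and $h_2=r^2$. The choice of $h_1,h_2$ does not affect the resulting contact manifold; see \cite[Section 7.3]{Geiges} and \cite{vK}.

\begin{thm}[Giroux \cite{Giroux}; see also \cite{BHH}]\label{thm:giroux}
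Every closed connected contact manifold of dimension at least three is contactomorphic to a contact open book of this kind.
\end{thm}

Giroux's pages are Weinstein domains, so their boundary is connected when $\dim F\geq4$. When $\dim F=2$ it is made connected by positive stabilizations. The length of the collar is arranged by enlarging $F$ inside its completion.

Reparametrize the lines $\{x\}\times\R$ by a new coordinate $\theta$, equal to $\vartheta$ over the collar, so that $Y$ becomes the ordinary mapping torus
\[
Y=(F\times\R)\big/\,(x,\theta)\sim(\phi(x),\theta+T).
\]
Its contact form $\alpha_Y$ satisfies $d\alpha_Y=d\lambda$, and equals $e^s\alpha'+d\theta$ over the collar. The fields $\partial_\theta$ and $d\theta$ are defined on $Y$, and so is every $\phi$-invariant tensor field on $F$.

\subsection{A fibered collar.}\label{sub:collar}

Let $B$ be the contact open book above. Enlarge the page to $\bar F=F\cup([0,1]\times B')$, keeping the letter $s$ for the collar coordinate. Extend $\phi$ by the identity, and let $\bar Y$ be the mapping torus of $\bar F$.

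Let $D$ be the closed disc with polar coordinates $\rho\in[0,2]$ and $\theta\in S^1=\R/T\Z$, where $\rho$ is the square of the radius. Then $d\rho\wedge d\theta$ is an area form on $D$, and $\partial_\theta$ is a smooth vector field vanishing at the center. Form the union
\[
\big(\bar Y\times(0,2]\big)\ \cup\ \big((-3,1]\times B'\times D\big),
\]
where $\rho$ is the coordinate on $(0,2]$ and points with the same coordinates $(s,b',\rho,\theta)$ are identified.

Choose a smooth curve $\gamma$ in the $(s,\rho)$-plane as follows. It runs along $\rho=1$ for $s\leq-3/2$. It then turns downward, with $s$ nondecreasing and $\rho$ nonincreasing. Finally it runs along $s=-1$ for $0\leq\rho\leq3/4$. Let $H$ be the closed hypersurface consisting of the points with $(s,\rho)\in\gamma$ and the points of $Y\times\{1\}$ not lying over the collar. Let $E$ be the compact region between $H$ and the two faces $\{\rho=2\}$ and $\{s=1\}$. These faces meet in a single corner, which is a copy of $B'\times S^1$.

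Near $H$ there is a $1$-form $\Lambda$, equal to $\alpha_Y+(\rho-1)d\theta$ on the first piece and to $e^s\alpha'+\rho\,d\theta$ on the second. Its differential is the symplectic form
\begin{equation}\label{eq:split}
d\Lambda=d\lambda+d\rho\wedge d\theta .
\end{equation}

\begin{lem}\label{lem:collar}
After its corner is straightened, $E$ is diffeomorphic to $[0,1]\times B$. The diffeomorphism can be chosen so that $H=\{0\}\times B$ and $\Lambda=e^t\alpha_0$ near $H$, where $\alpha_0$ is a contact form for the open book.
\end{lem}

\begin{proof}
The restriction $\alpha_0=\Lambda|_H$ is the form of Section \ref{sub:giroux}, with $(h_1,h_2)=(e^s,\rho)$ along $\gamma$. So $H$ is the contact manifold $B$, and the Liouville field of $\Lambda$ is transverse to $H$. Over the collar this field is $\partial_s+\rho\,\partial_\rho$, which points into $E$. Since $H$ is connected, it points into $E$ along all of $H$.

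The part of $E$ over $F\setminus((-2,0]\times B')$ is a product with the interval $1\leq\rho\leq2$. The part with $\rho\leq1/2$ is a product with the interval $-1\leq s\leq1$. The remaining part is $B'\times S^1\times R$, where $R$ is a disc with five corners in the $(s,\rho)$-plane. Straightening the corner $(1,2)$ turns $R$ into a rectangle, over which the two product structures extend. Thus $E\cong[0,1]\times H$. By uniqueness of collars, the product structure can be taken to come from the Liouville flow near $H$.
\end{proof}

\section{Symplectic manifolds with contact boundary}

\subsection{Tapers.}

\begin{defn}\label{def:taper}
Let $\alpha$ be a contact form on a closed manifold $B$ of dimension $2n-1$. A \emph{taper} of $(B,\alpha)$ is a Poisson structure $\pi$ on $[0,1]\times B$, together with a vector field $\zeta$ preserving $\pi$, such that:
\begin{enumerate}
\item near $t=0$, $\pi$ is the inverse of $d(e^t\alpha)$ and $\zeta=0$;
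\item $\pi$ is nondegenerate for $t<1$;
\item $\pi$ and $\zeta$ are cylindrical at $t=1$;
\item $\pi$ has rank $2n-2$ on a dense subset of $\{1\}\times B$.
\end{enumerate}
We write $r(\pi)$ for the minimal rank of $\pi$. We write $r^+(\pi,\zeta)$ for the minimal rank of the Poisson structure $\pi+\zeta\wedge\partial_\psi$ on $[0,1]\times B\times S^1$, where $\psi$ is the coordinate on the circle.
\end{defn}

\begin{lem}\label{lem:form}
Let $\alpha$ and $\alpha_0$ define the same contact structure. If $(B,\alpha_0)$ has a taper, then $(B,\alpha)$ has a taper with the same values of $r$ and $r^+$.
\end{lem}

\begin{proof}
Choose a constant $c$ with $c\alpha_0>\alpha$. If $(\pi,\zeta)$ is a taper for $\alpha_0$, then $(\pi/c,\zeta/c)$ is a taper for $c\alpha_0$. Precede it by the part of the symplectization between $\alpha$ and $c\alpha_0$.
\end{proof}

\subsection{The disc.}\label{sub:disc}

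Choose smooth functions $f$ and $g$ on $[0,2]$ with the following properties. For $\rho\leq3/2$ we have $f=1$ and $g=0$. The function $f$ is positive for $\rho<2$ and flat at $2$, and $g=1$ near $2$. On the disc $D$ put
\[
\kappa=f(\rho)\,\partial_\rho\wedge\partial_\theta,\qquad\eta=g(\rho)\,\partial_\theta .
\]
The bivector $\kappa$ is nondegenerate on the interior of $D$. The field $\eta$ preserves it, because $[\eta,f\partial_\rho]$ is a multiple of $\partial_\theta$. On $D\times S^1$ the bivector
\begin{equation}\label{eq:reeb}
\kappa+\eta\wedge\partial_\psi=(f\partial_\rho-g\,\partial_\psi)\wedge\partial_\theta
\end{equation}
has rank two everywhere. Its leaves form a Reeb component.

\subsection{The induction.}

The following proposition is the main step toward (\ref{eq:main}).

\begin{prop}\label{prop:taper}
Let $\alpha$ be a contact form on a closed manifold $B$ of dimension $2n-1$. Then
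\begin{enumerate}
\item $(B,\alpha)$ has a taper with $r\geq2\lfloor n/2\rfloor$;
\item $(B,\alpha)$ has a taper with $r^+\geq2\lceil n/2\rceil$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $B$ is connected, and we prove both statements by induction on $n$. If $n=1$, then $(B,\alpha)=(\R/T\Z,d\theta)$ for some $T$. The pair $(\kappa,\eta)$ on the annulus $1\leq\rho\leq2$ is a taper, with $\rho=e^t$ near $t=0$. It has $r^+=2$ by (\ref{eq:reeb}).

Let $n\geq2$. Write $B$ as a contact open book with page $F$ and binding $(B',\alpha')$, and form $E$ as in Section \ref{sub:collar}. Let $(\pi',\zeta')$ be any taper of $(B',\alpha')$. Place it on $[0,1]\times B'\subset\bar F$, and extend it over $F$ by $((d\lambda)^{-1},0)$. The resulting fields on $\bar F$ are $\phi$-invariant. They therefore define fields on $E$, which we denote by the same letters. Consider the two pairs
\begin{align}
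\pi_1&=\pi'+\kappa+\zeta'\wedge\partial_\theta, & \zeta_1&=0,\label{eq:first}\\
\pi_2&=\pi'+\kappa, & \zeta_2&=\eta.\label{eq:second}
\end{align}

\begin{claim}
Each pair gives a taper of $(B,\alpha_0)$.
\end{claim}

Locally $E$ is a subset of $\bar F\times D$, and $\pi_2$ is the product Poisson structure. The fields $\zeta'$, $\partial_\theta$ and $\eta$ preserve it, and $[\zeta',\partial_\theta]=0$. Hence $\pi_1$ is Poisson too, and $\zeta_i$ preserves $\pi_i$.

For $0<\rho<2$ we have $\pi_1=\pi'+(f\partial_\rho+\zeta')\wedge\partial_\theta$, and the two vectors in the last term are independent modulo $T\bar F$. At $\rho=0$ we have $\pi_1=\pi_2$. Consequently
\begin{equation}\label{eq:rank}
\rk\pi_1=\rk\pi_2=\rk\pi'+2\qquad\text{wherever }\rho<2.
\end{equation}
In particular, both structures are nondegenerate away from the faces $\{\rho=2\}$ and $\{s=1\}$.

All four fields are tangent to these faces. On the face $\{\rho=2\}$, away from the corner, $\pi_i$ projects to the nondegenerate bivector $\pi'$ on $\bar F$, so it has rank $2n-2$. On a dense subset of the face $\{s=1\}$ it has rank $(2n-4)+2$, by (\ref{eq:rank}). Near $H$ we have $\zeta'=0$, $f=1$ and $g=0$. So there $\zeta_i=0$, and $\pi_i$ is the inverse of (\ref{eq:split}).

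The fields $\pi'$ and $\zeta'$ are cylindrical at $s=1$, the function $f$ is flat at $\rho=2$, and $g$ is constant near $\rho=2$. Hence near the corner each of the four fields is the sum of a field on $B'\times S^1$ and a field flat along the corner. By Lemmas \ref{lem:corner} and \ref{lem:collar} they become smooth fields on $[0,1]\times B$, tangent to $\{1\}\times B$. Lemma \ref{lem:flatten} makes them cylindrical there. No ranks are changed by these operations, and the claim follows.

\begin{claim}
$r(\pi_1)\geq r^+(\pi',\zeta')$ and $r^+(\pi_2,\zeta_2)\geq r(\pi')+2$.
\end{claim}

On the face $\{\rho=2\}$ we have $\pi_1=\pi'+\zeta'\wedge\partial_\theta$. Over the taper this is the bivector which defines $r^+(\pi',\zeta')$, and over $F$ it has the largest possible rank $2n-2$. Where $\rho<2$, use (\ref{eq:rank}) and the inequality
\[
\rk\pi'+2\ \geq\ \rk(\pi'+\zeta'\wedge\partial_\psi).
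\]
This proves the first assertion. For the second, $\pi_2+\zeta_2\wedge\partial_\psi$ is locally the product of $\pi'$ and the structure (\ref{eq:reeb}), so its rank is $\rk\pi'+2$ at every point.

Now apply (\ref{eq:first}) to a taper of $B'$ with $r^+\geq2\lceil(n-1)/2\rceil$. The result has $r\geq2\lfloor n/2\rfloor$. Apply (\ref{eq:second}) to a taper of $B'$ with $r\geq2\lfloor(n-1)/2\rfloor$. The result has
\[
r^+\geq2\lfloor(n-1)/2\rfloor+2=2\lceil n/2\rceil .
\]
Lemma \ref{lem:form} replaces $\alpha_0$ by $\alpha$, and the induction is complete.
\end{proof}

Attaching a taper to the boundary gives the following statement, to be compared with the extension results of \cite{CM}.

\begin{cor}
Let $(W,\omega)$ be a compact symplectic manifold of dimension $2n$ with convex boundary of contact type. Then $W$ has a Poisson structure which agrees with $\omega^{-1}$ outside a collar, is nondegenerate on the interior, is tangent to $\partial W$, and has rank at least $2\lfloor n/2\rfloor$ at every point.
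\end{cor}

\section{Poisson structures on closed manifolds}

\subsection{Stably almost complex manifolds.}

\begin{thm}\label{thm:A}
A closed stably almost complex manifold $M$ of dimension $m\geq1$ has a Poisson structure all of whose symplectic leaves have dimension at least $2\lfloor(m+1)/4\rfloor$. If $m$ is even, the structure can be chosen nondegenerate outside a smooth closed hypersurface. If $m$ is odd, it can be chosen of corank one on an open dense set.
\end{thm}

\begin{proof}
Write $m=2n$ or $m=2n-1$. In both cases $\lfloor(m+1)/4\rfloor=\lfloor n/2\rfloor$.

If $m$ is odd, $M$ is contact by Theorem \ref{thm:decomp}. Take a taper of $M$ as in the first part of Proposition \ref{prop:taper}. Its Poisson structure is tangent to $\{1\}\times M$, and the restriction has the required properties.

If $m$ is even, write $M=W_+\cup_BW_-$ as in Theorem \ref{thm:decomp}. Enlarge $W_+$ and $W_-$ inside their completions until they induce the same contact form $\alpha$ on $B$. Attach to each of them a copy of one and the same taper of $(B,\alpha)$ with $r\geq2\lfloor n/2\rfloor$. Then glue the two copies of $\{1\}\times B$ by the identity. We have only inserted collars, so the resulting manifold is $M$. The two Poisson structures are cylindrical and are mirror images of each other near the common boundary. Hence they form a smooth Poisson structure on $M$, which degenerates only along that boundary.
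\end{proof}

\subsection{Plane fields with singularities.}

We turn to manifolds which need not be stably almost complex. The source of flexibility is now the following theorem; the relative form is stated and proved in \cite{MV}.

\begin{thm}[Thurston \cite{Thurston}]\label{thm:thurston}
A field of $2$-planes on a manifold of dimension at least four is homotopic to an integrable one. If it is integrable near a closed set, the homotopy can be chosen constant near that set.
\end{thm}

Where a Poisson structure has rank two, it defines an oriented plane field.

\begin{lem}\label{lem:fill}
Let $K$ be a compact subset of a manifold $M$ of dimension at least four. Let $\pi$ be a nowhere vanishing Poisson structure near $K$, of rank two outside $K$. Suppose that its plane field agrees near $K$ with an oriented plane field $\mathcal D$ on $M\setminus K$. Then $M$ has a nowhere vanishing Poisson structure which equals $\pi$ near $K$ and has rank two outside $K$, with plane field homotopic to $\mathcal D$.
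\end{lem}

\begin{proof}
Let $K'$ be a small closed neighborhood of $K$. Apply Theorem \ref{thm:thurston} to $M\setminus K$ and its closed subset $K'\setminus K$. We obtain an oriented foliation by surfaces. By a partition of unity, there is a positive bivector field tangent to its leaves and equal to $\pi$ near $K$. Every bivector field tangent to a foliation by surfaces is Poisson.
\end{proof}

Let $m\geq5$, and let $V_{m,2}$ be the Stiefel manifold of $2$-frames in $\R^m$. It is $(m-3)$-connected, and $\pi_{m-2}(V_{m,2})$ is generated by the sphere of frames with a fixed first vector. Put $G_m=\pi_{m-1}(V_{m,2})$. This group also classifies the fields of oriented $2$-planes in $\R^m$ along the unit sphere. Taking the degree of the first vector gives a homomorphism $\deg:G_m\to\Z$.

A \emph{$2$-field} is a pair of pointwise independent vector fields. An isolated singularity of a $2$-field on an oriented $m$-manifold has an index in $G_m$. If the manifold is connected, finitely many singularities can be gathered in a ball, and then replaced by any finite collection with the same sum of indices. We need the following classical results; see \cite{Thomas,AD}.

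\begin{thm}\label{thm:index}
Let $M$ be a closed connected oriented manifold of dimension $m\geq5$.
\begin{enumerate}
\item If $m$ is odd, then $\pi_{m-2}(V_{m,2})\cong G_m\cong\Z_2$, and the primary obstruction to a $2$-field on $M$ is $w_{m-1}(M)$. If $m\equiv3\pmod4$, then $M$ has a $2$-field. If $m\equiv1\pmod4$, then $S^m$ has none.
\item If $m$ is even, then $M$ has a $2$-field with finitely many singularities. There is an isomorphism $G_m\cong\Z\oplus\Z_2$, independent of $M$ and with first coordinate $\deg$, under which the sum of the indices is
\[
\ind M=\begin{cases}\big(\chi(M),\,0\big), & m\equiv2\pmod4,\\[2pt]
\big(\chi(M),\,\tfrac12(\chi(M)-\sigma(M))\big), & m\equiv0\pmod4.\end{cases}
\]
Here $\chi$ is the Euler characteristic and $\sigma$ is the signature.
\end{enumerate}
\end{thm}

\begin{defn}
A class in $G_m$ is \emph{absorbable} if there is a nowhere vanishing Poisson structure on $\R^m$, of rank two outside a compact set, whose plane field represents this class on large spheres.
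\end{defn}

\begin{lem}\label{lem:spine}
Let $N\subset\R^m$ be open, with $m\geq5$. Let $K\subset N$ be a compact set which has a compact polyhedral neighborhood $K'\subset N$ of the homotopy type of a $2$-complex. Let $\pi$ be a nowhere vanishing Poisson structure on $N$. Suppose that on $N\setminus K$ it has rank two, with plane field spanned by a $2$-field $(X,Y)$. If $X$ extends over $K$ with isolated zeros of total index $d$, then some class of degree $d$ is absorbable.
\end{lem}

\begin{proof}
After changing the sign of $Y$ where necessary, $(X,Y)$ is positively oriented. The obstructions to extending it from $K'\setminus K$ to $\R^m\setminus K$ lie in the groups
\[
H^{j+1}\big(\R^m,K';\pi_j(V_{m,2})\big)\cong\tilde H^j\big(K';\pi_j(V_{m,2})\big).
\]
These vanish, since $V_{m,2}$ is $2$-connected. The first vector of the extension has degree $d$ on large spheres. Apply Lemma \ref{lem:fill}.
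\end{proof}

\subsection{A torus invariant model.}\label{sub:toric}

Let $n\geq2$ and $\varepsilon>0$. On $\C^n$, with coordinates $z_a=x_a+iy_a$, let $R_a$ be the generator of rotations of $z_a$. Put
\[
X_t=\sum_{a=1}^n\cos\Big(\frac{a\pi}{n}-t\Big)R_a,\qquad
\Pi_0=X_t\wedge X_{t+\pi/2}=\sum_{a<b}\sin\frac{(b-a)\pi}{n}\,R_a\wedge R_b .
\]
The bivector $\Pi_0$ does not depend on $t$. All its coefficients are nonzero, so it vanishes exactly on the complex coordinate axes and has rank two elsewhere.

Choose a smooth function $p$ on $[0,\infty)$ with $p(0)=1$ and $p=0$ on $[\varepsilon,\infty)$. Choose a smooth function $u$ with $u=0$ on $[0,2\varepsilon]$ and $u=1$ on $[3\varepsilon,\infty)$. Put
\[
\beta_a=p(|z_a|^2)\,\partial_{x_a}\wedge\partial_{y_a},\qquad
c=\prod_{a<b}\big(1-u(|z_a|^2)\,u(|z_b|^2)\big),
\]
\begin{equation}\label{eq:toric}
\Pi=\Pi_0+c\,(\beta_1+\dots+\beta_n).
\end{equation}
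Let $K_\varepsilon$ be the closed set of points with $|z_a|^2>3\varepsilon$ for at most one index $a$.

\begin{lem}\label{lem:toric}
$\Pi$ is a nowhere vanishing Poisson structure. Outside $K_\varepsilon$ it equals $\Pi_0$ and has rank two.
\end{lem}

\begin{proof}
The sum $\sum\beta_a$ is a product Poisson structure. The function $c$ is a Casimir for it, because $u(|z_a|^2)$ vanishes near the support of $\beta_a$. So $c\sum\beta_a$ is Poisson. It is preserved by the commuting fields $X_0$ and $X_{\pi/2}$, and therefore $\Pi$ is Poisson.

The terms of $\Pi_0$ involve two different coordinate lines, and each $\beta_a$ involves only one, so they cannot cancel. Thus $\Pi\neq0$ away from the axes. On an axis we have $c=1$ and some $z_a=0$, so $\Pi\neq0$ there as well. Outside $K_\varepsilon$ we have $c=0$.
\end{proof}

Every function of $|z_a|^2$ which is constant on $[0,2\varepsilon]$ is a Casimir of $\Pi$. We use this first to treat a singular circle.

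\begin{lem}\label{lem:circle}
Let $m\geq5$ be odd. Then $S^1\times\R^{m-1}$ has a nowhere vanishing Poisson structure which has rank two outside a compact set. There its plane field is spanned by a $2$-field whose restriction to large spheres in $\R^{m-1}$ generates $\pi_{m-2}(V_{m,2})$.
\end{lem}

\begin{proof}
Let $m=2n-1$, and restrict $\Pi$ to the Poisson hypersurface $\{|z_1|^2=4\varepsilon\}=S^1\times\C^{n-1}$. This hypersurface meets $K_\varepsilon$ in a compact set. Take the $2$-field $(X_t,X_{t+\pi/2})$ with $t=\pi/n$. Its first vector has $R_1$-coefficient one. Its second vector is an invertible linear vector field on $\C^{n-1}$. On a large sphere in $\C^{n-1}$ the pair is therefore homotopic to $(R_1,X_{t+\pi/2})$, which represents the generator.
\end{proof}

\begin{lem}\label{lem:sphere}
For $m\geq3$, the sphere $S^m$ has a nowhere vanishing Poisson structure which has rank two on a nonempty open set. For $m\geq5$, the index of some $2$-field on $S^m$ with a single singularity is absorbable.
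\end{lem}

\begin{proof}
Choose a smooth unbounded function $v$ which is zero on $[0,2\varepsilon]$ and has $v'>0$ on $(2\varepsilon,\infty)$. Then $k(z)=\sum_av(|z_a|^2)$ is a Casimir of $\Pi$. For $A>0$ the level sets
\[
\{k(z)=A\}\subset\C^n,\qquad\{k(z)+x^2=A\}\subset\C^n\times\R
\]
meet every ray from the origin once and transversally. They are therefore spheres, and they are Poisson submanifolds for $\Pi$ and $\Pi\oplus0$ respectively. For large $A$ they contain points with $z\notin K_\varepsilon$.

Let $q$ be such a point, and identify $S^m\setminus\{q\}$ with $\R^m$. A positive frame of the plane field near $q$ extends radially to a $2$-field on $S^m$ which is singular only at the origin of $\R^m$. Its index is the class of the plane field on large spheres, and so it is absorbable.
\end{proof}

\begin{lem}\label{lem:negative}
If $m\geq6$ is even, then some class of degree $-4$ is absorbable.
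\end{lem}

\begin{proof}
Give $\R^{m-2}=S^{m-2}\setminus\{q\}$ the structure from Lemma \ref{lem:sphere}. Outside a large closed ball $K_0$ its plane field is spanned by a $2$-field $(X,Y)$ which extends over $q$. By the Poincar\'e--Hopf theorem, $X$ extends over $K_0$ with isolated interior zeros of total index $\chi(S^{m-2})=2$.

Let $\Sigma\subset\R^3\subset\R^m$ be a closed surface of genus two, with tubular neighborhood $N=\Sigma\times\R^{m-2}$. Give $N$ the Poisson structure of the second factor, and let $K=\Sigma\times K_0$. Take a vector field on $\Sigma$ with isolated zeros. Multiply it by a function on $\R^{m-2}$ which is supported in $K_0$ and equals one near the zeros of $X$, and add the product to $X$. The sum has isolated zeros of total index $2\chi(\Sigma)=-4$. Apply Lemma \ref{lem:spine}.
\end{proof}

\begin{lem}\label{lem:one}
If $m\geq8$ is divisible by four, then some class of degree $1$ is absorbable.
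\end{lem}

\begin{proof}
Write $m=2n$, so that $n\geq4$ is even. The set $K_\varepsilon$ has $n$ ends, one along each axis. We shall join them in pairs. The linear map
\[
\tau(z_1,\dots,z_n)=(\bar z_n,z_1,\dots,z_{n-1})
\]
reverses orientation. It sends $R_a$ to $R_{a+1}$ and $\beta_a$ to $\beta_{a+1}$ for $a<n$, and it sends $R_n$ to $-R_1$ and $\beta_n$ to $-\beta_1$. Hence $\tau_*X_t=X_{t+\pi/n}$, and $\tau$ preserves $\Pi_0$ and $c$.

\emph{The manifold.} Let $U$ be the set of points with $|z_a|\leq3$ for all $a$ and $|z_a|\geq1$ for at most one $a$. Its boundary consists of $n$ disjoint faces $F_a=\{|z_a|=3\}$, each the product of a circle and an open polydisc. For every odd $a$, glue $F_a$ to $F_{a+1}$ by $\tau$, using $|z_a|$ and $|z_{a+1}|$ as collar coordinates. Call the resulting open manifold $N$, and let $L\subset N$ be the compact $2$-complex formed by the axes.

The tangent bundle of $N$ is obtained from the trivial bundle over $U$ by the clutching maps $S\circ\tau$, where $S$ is the reflection reversing the radial direction of $z_{a+1}$. These maps take values in $SO(m)$. Along the circle of $F_a$ they make two full turns in a plane, so they are null-homotopic. Hence $N$ is parallelizable, and it immerses in $\R^m$ \cite{Hirsch}. Since $m>4$, a generic immersion is injective on $L$, and therefore embeds a neighborhood of $L$.

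Choose $\varepsilon<1/10$ so small that this neighborhood contains the image $K'$ of $K_{2\varepsilon}\cap U$. Let $K$ be the image of $K_\varepsilon\cap U$. The set $K_{2\varepsilon}\cap U$ is contractible and each of its faces retracts to a circle. Thus $K'$ has the homotopy type of a $2$-complex.

\emph{The Poisson structure.} Consider the region $\{|z_b|\geq1\}\subset U$ for an even index $b$. There we multiply the term $\beta_1$ in (\ref{eq:toric}) by a function of $|z_b|$ which equals $1$ near $|z_b|=1$ and equals $-1$ for $|z_b|\geq2$. This function is torus invariant and is a Casimir of every $\beta_a$, so the structure is still Poisson. It is still nonzero on the $b$-th axis, because the terms $\beta_a$ with $a\neq1,b$ are unchanged. Near each face the structure is tangent to the level sets of the collar coordinate and independent of that coordinate. It is now matched by the gluing maps. We obtain a nowhere vanishing Poisson structure on $N$, equal to $\Pi_0$ outside $K$.

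\emph{The frame.} Let $t_0=\pi/2+\pi/(2n)$. Define a smooth function $t$ on $U$ as follows. For even $b$, it increases from $t_0$ to $t_0+\pi/n$ as $|z_b|$ goes from $1$ to $2$, and is constant for $|z_b|\geq2$. Elsewhere $t=t_0$. The pair $(X_t,X_{t+\pi/2})$ descends to $N$ and spans the plane field outside $K$.

All the angles $a\pi/n-t_0$ with $1\leq a\leq n$ lie in $(-\pi/2,\pi/2)$. So $X_{t_0}$ has positive coefficients and vanishes only at the origin, where its index is $1$. Where $|z_b|\geq1$ with $b$ even, the angle $b\pi/n-t$ stays between two of these angles, so the coefficient of $R_b$ in $X_t$ is positive. Thus $X_t$ has a single zero on $N$, of index $1$. Apply Lemma \ref{lem:spine}.
\end{proof}

\subsection{Orientable manifolds.}

\begin{prop}\label{prop:sum}
Let $m\geq5$. If $m\equiv0$ or $1\pmod4$, every class in $G_m$ is a sum of absorbable classes. If $m\equiv2\pmod4$, every class $(2j,0)$ is such a sum.
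\end{prop}

\begin{proof}
Let $m\equiv1\pmod4$. Since $S^m$ has no $2$-field, the absorbable class of Lemma \ref{lem:sphere} is the generator of $G_m\cong\Z_2$.

Let $m\equiv2\pmod4$. The class $\ind S^m=(2,0)$ is absorbable, and twice the class of Lemma \ref{lem:negative} is $(-8,0)$. Sums of these give every class $(2j,0)$.

Let $m\equiv0\pmod4$. Pushing $2$-fields forward by a reflection of $\R^m$ defines an automorphism of $G_m$. It preserves the degree and the set of absorbable classes. It also sends the index of an oriented manifold to the index of the same manifold with the opposite orientation. By Theorem \ref{thm:index}, these two indices are different for $\C P^{m/2}$. The only nontrivial automorphism of $\Z\oplus\Z_2$ preserving the first coordinate is $(d,e)\mapsto(d,e+d)$. So Lemma \ref{lem:one} shows that both $(1,0)$ and $(1,1)$ are absorbable. Together with a class of degree $-4$, they generate $G_m$ as a semigroup.
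\end{proof}

\begin{thm}\label{thm:B}
Every closed orientable manifold $M$ of dimension $m\geq2$ has a nowhere vanishing Poisson structure.
\end{thm}

\begin{proof}
We may assume that $M$ is connected and oriented. For $m=2$, invert an area form. For $m=3$ and $m=4$, use Theorem \ref{thm:A}. Let $m\geq5$.

If $m\equiv3\pmod4$, then $M$ has a $2$-field, and Lemma \ref{lem:fill} applies with $K$ empty.

Let $m$ be even, and recall that $\chi(M)$ is even when $m\equiv2\pmod4$. By Theorem \ref{thm:index} and Proposition \ref{prop:sum}, $M$ has a $2$-field with finitely many singularities, each of absorbable index. Identify disjoint open balls around the singularities with $\R^m$, preserving orientation. On each ball place a Poisson structure which absorbs the index. On a large sphere its oriented plane field is homotopic to the one spanned by the given $2$-field, so the two can be joined across a spherical shell. Now Lemma \ref{lem:fill} applies, with $K$ a finite union of closed balls.

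Let $m\equiv1\pmod4$. Choose an embedded circle $C$ whose class in $H_1(M;\Z_2)$ is Poincar\'e dual to $w_{m-1}(M)$. Its tubular neighborhood is $S^1\times\R^{m-1}$, and we give it the structure of Lemma \ref{lem:circle}. Let $K_0$ be a large closed tube in this neighborhood, and let $M'$ be the closure of $M\setminus K_0$. We have a $2$-field along $\partial M'$. The primary obstruction to extending it over $M'$ is a class
\[
o\in H^{m-1}(M',\partial M';\Z_2)\cong H_1(M';\Z_2)\cong H_1(M;\Z_2).
\]
The $2$-field represents the generator of $\pi_{m-2}(V_{m,2})$ on a meridian sphere of $C$. So the primary obstruction to extending it over $K_0$ is dual to $[C]$. The two obstructions add up to the primary obstruction $w_{m-1}(M)$ for $M$. Thus $o+[C]=[C]$, and $o=0$.

The $2$-field therefore extends over $M'$ with finitely many singularities. By Proposition \ref{prop:sum} we may take their indices to be absorbable. Treat them as in the even-dimensional case, and apply Lemma \ref{lem:fill} with $K$ the union of $K_0$ and finitely many balls.
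\end{proof}

\begin{rem}\label{rem:open}
Orientability is necessary in Theorem \ref{thm:B} when $m=2$. We do not know whether it is ever necessary in higher dimensions. The bound of Theorem \ref{thm:A} is the best possible for $m=3$ and $m=4$, but we have no reason to believe that it is sharp in higher dimensions. Every closed stably almost complex manifold has a bivector field of corank at most two, obtained by raising the indices of a folded symplectic form or of the differential of a contact form. Our method does not decide whether such a field can be chosen Poisson.
\end{rem}

\begin{example}
On the bidisc $D\times D$, formula (\ref{eq:first}) reads
\[
\pi=f(\rho_1)\,\partial_{\rho_1}\wedge\partial_{\theta_1}
+f(\rho_2)\,\partial_{\rho_2}\wedge\partial_{\theta_2}
+g(\rho_1)\,\partial_{\theta_1}\wedge\partial_{\theta_2}.
\]
The interior is a single leaf. Each of the two boundary faces is a solid torus foliated as a Reeb component, and the corner is their common torus leaf. Straighten the corner, apply Lemma \ref{lem:flatten}, and take the double. The result is a Poisson structure on $S^4$ whose leaves are the two open hemispheres and the leaves of the Reeb foliation of the equator.
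\end{example}

\begin{example}
On any closed orientable $4$-manifold, Theorem \ref{thm:A} gives a Poisson structure which is symplectic outside a smooth hypersurface and has rank exactly two along it. This is the same pattern of ranks as for a log symplectic structure. Here, however, $\pi\wedge\pi$ vanishes to infinite order along the hypersurface, and the obstructions of \cite{MO,Cav} do not apply. Like all the even-dimensional structures of Theorem \ref{thm:A}, it is nondegenerate on a dense set and hence integrable \cite{Debord}. Its Morita equivalence class and its Picard group are therefore defined, as they are for the surfaces of \cite{RS}.
\end{example}

\end{document}
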